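\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\St}{\mathcal{ST}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\CX}{\mathbb{C}[X]}
\newcommand{\mk}{\mu^{(1)},\ldots,\mu^{(k)}}
\newcommand{\sk}{\sigma_1,\ldots,\sigma_k}
\newcommand{\lk}{\lambda^{(1)},\ldots,\lambda^{(k)}}

\begin{document}

\title[Sorting and the refined multimahonian distribution]{Sorting, graded characters and\\ the refined multimahonian distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Caselli's theorem on the refined multimahonian distribution, which identifies five series built from tableaux, Kronecker coefficients, diagonal invariants of the symmetric group and factorizations of the identity. The algebraic work is done in a single set of variables, where it comes down to the rearrangement inequality, and the combinatorial work is a radix sort. Only elementary character theory and Young's rule are assumed.
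\end{abstract}

\maketitle

\section{Introduction}

Hilbert series of rings attached to the symmetric group often count permutations according to their descents. For the diagonal action on $k$ sets of variables this phenomenon comes from the work of Gordon \cite{G} and of Garsia and Gessel \cite{GG} on multipartite partitions, and the objects counted are the $k$-tuples of permutations whose product is the identity. Solomon \cite{So} related these Hilbert series to tensor product multiplicities, and Gessel \cite{Ge} used Kronecker products to count such $k$-tuples with prescribed descent sets. A parallel theory for Stanley-Reisner rings is due to Garsia and Stanton \cite{GS} and to Reiner \cite{Rei}. Using the grading of the coinvariant algebra by partitions, introduced by Adin, Brenti and Roichman \cite{ABR}, Caselli \cite[Theorem 3.7]{Ca} gathered these themes into five equivalent descriptions of one polynomial, the refined multimahonian distribution. He deduced that a multivariate Robinson-Schensted correspondence exists, and later extended the theory to projective reflection groups \cite{Ca2}.

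The purpose of this paper is to give a simpler proof of Caselli's theorem. The obstacle is that the grading by partitions is not compatible with multiplication, so the freeness of a module does not by itself factor its Hilbert series. In \cite{Ca} this is overcome in $k$ sets of variables, by means of the Cohen-Macaulay property of the diagonal invariants, a specially chosen basis for them, and two inductive triangularity lemmas. None of these is needed here. The grading is compatible with the group action, so we factor a graded \emph{character} in one set of variables, and the statement for $k$ sets follows by multiplying $k$ copies and averaging. We also do without the results quoted in \cite{Ca} from \cite{ABR,GG,So}, since what we require of them can be proved in a few lines. Triangularity is obtained in one step from the rearrangement inequality, the tableaux come directly from Young's rule, and the $k$-tuples of permutations are the passes of a radix sort.

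Several ingredients are borrowed. The basis in Lemma \ref{basis} comes from the descent monomials of Garsia and Stanton \cite{Ga,GS}, which were treated by straightening in \cite{A,ABR}. Our proof of that lemma orders monomials by a shifted sum of squares of their exponents; the unshifted sum was used by Blum-Smith and Coskey \cite{BC} for the fundamental theorem on symmetric polynomials. The comparison of traces in Proposition \ref{char} is an idea of \cite[\S4]{ABR}. Averaging graded characters is Molien's method, applied to the ordinary degree in \cite{So,BRS}. Proposition \ref{orbits} is the bijection of \cite{G,GG}, presented through a classical sorting algorithm \cite[\S5.2.5]{K}. Our contribution is the reduction of the theorem to one set of variables, together with the short proof of triangularity.

\section{Background}

Fix $n,k\geq1$. Let $W$ be the symmetric group on $\{1,\ldots,n\}$, with $(\sigma\tau)(j)=\sigma(\tau(j))$. It acts on $\mathbb N^n$ by $(\sigma\cdot u)_{\sigma(j)}=u_j$, and on $\CX=\mathbb C[x_1,\ldots,x_n]$ by $\sigma X^u=X^{\sigma\cdot u}$, where $X^u=x_1^{u_1}\cdots x_n^{u_n}$. We write $\Par$ for the set of weakly decreasing vectors in $\mathbb N^n$, that is, of partitions with at most $n$ parts, and $u^+\in\Par$ for the decreasing rearrangement of $u$. For $Q=(q_1,\ldots,q_n)$ we put
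$$
H(Q)\eqdef\sum_{\nu\in\Par}Q^\nu .
$$
This formal series has constant term $1$, so it is invertible. The monomial symmetric polynomials $m_\nu=\sum_{v^+=\nu}X^v$, for $\nu\in\Par$, form a linear basis of $\CX^W$.

The \emph{dominance order} on $\Par$ is defined by $\kappa\unlhd\lambda$ if $\kappa_1+\cdots+\kappa_r\leq\lambda_1+\cdots+\lambda_r$ for all $r$, with equality for $r=n$. Let $\CX_\lambda$, $\CX_{\unlhd\lambda}$ and $\CX_{\lhd\lambda}$ be the $W$-modules spanned by the monomials $X^u$ with $u^+=\lambda$, $u^+\unlhd\lambda$ and $u^+\lhd\lambda$ respectively. Let $I$ be the ideal generated by the symmetric polynomials without constant term, so that $R\eqdef\CX/I$ is the \emph{coinvariant algebra}. Following \cite{ABR} we set
$$
R_\lambda\eqdef(\CX_{\unlhd\lambda}+I)/(\CX_{\lhd\lambda}+I).
$$
Our main tools are the two graded characters
$$
\chi_{\CX}(w;Q)\eqdef\sum_{\lambda\in\Par}\mathrm{tr}(w\,|\,\CX_\lambda)\,Q^\lambda,
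\qquad
\chi_R(w;Q)\eqdef\sum_{\lambda\in\Par}\mathrm{tr}(w\,|\,R_\lambda)\,Q^\lambda .
$$
Let $\chi^\mu$ be the irreducible character of $W$ indexed by the partition $\mu$ of $n$. The \emph{refined fake degree polynomials} $f^\mu$ and the \emph{Kronecker coefficients} $d_{\mk}$ are defined by
\begin{equation}\label{defs}
\chi_R(w;Q)=\sum_{\mu}f^\mu(Q)\chi^\mu(w),
\qquad
d_{\mk}=\frac1{n!}\sum_{w\in W}\chi^{\mu^{(1)}}(w)\cdots\chi^{\mu^{(k)}}(w).
\end{equation}

The \emph{descent set} of $\sigma\in W$ is $\Des(\sigma)=\{j:\sigma(j)>\sigma(j+1)\}$. Let $\St$ be the set of standard tableaux with $n$ boxes. For $T\in\St$ we write $\mu(T)$ for its shape and $\Des(T)$ for the set of those $j$ such that $j+1$ lies in a lower row than $j$. If $Y$ is a permutation or a standard tableau, define $\lambda(Y)\in\Par$ by $\lambda(Y)_j=|\Des(Y)\cap\{j,\ldots,n\}|$. This vector ends in $0$, drops by $1$ at each descent and does not drop elsewhere. Hence it determines $\Des(Y)$, and for $\lambda\in\Par$ we have
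\begin{equation}\label{shift}
\lambda-\lambda(Y)\in\Par\iff\lambda_j>\lambda_{j+1}\textrm{ for all }j\in\Des(Y).
\end{equation}

The \emph{sorting permutation} of $u\in\mathbb N^n$ is the element $\sigma\in W$ such that $\sigma(1),\ldots,\sigma(n)$ lists the positions by decreasing value of $u$, with tied positions kept in increasing order. The next lemma is familiar from the theory of $P$-partitions (see also \cite[\S3.2]{ABR}).

\begin{lem}\label{sort}
Every $u\in\mathbb N^n$ has a unique expression $u=\sigma\cdot(\lambda(\sigma)+\nu)$ with $\sigma\in W$ and $\nu\in\Par$. Here $\sigma$ is the sorting permutation of $u$, and $\lambda(\sigma)+\nu=u^+$.
\end{lem}

\begin{proof}
The permutation $\sigma$ is the sorting permutation of $u$ exactly when $\sigma^{-1}\cdot u=(u_{\sigma(1)},\ldots,u_{\sigma(n)})$ decreases weakly, and does so strictly at each descent of $\sigma$. By \eqref{shift} this means that $\sigma^{-1}\cdot u-\lambda(\sigma)\in\Par$.
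\end{proof}

The only fact specific to the characters $\chi^\mu$ that we use is Young's rule (see \cite[Proposition 7.18.7]{Sta}).

\begin{thm}\label{youngrule}
Let $\gamma_1,\ldots,\gamma_r$ be positive integers with sum $n$. The multiplicity of $\chi^\mu$ in the permutation representation of $W$ on the cosets of $S_{\gamma_1}\times\cdots\times S_{\gamma_r}$ is the number of semistandard tableaux of shape $\mu$ having $\gamma_i$ entries equal to $i$ for each $i$.
\end{thm}

The module $\CX_\lambda$ is of this kind, the $\gamma_i$ being the lengths of the successive runs of equal coordinates of $\lambda$. Number the boxes of a semistandard tableau by increasing entry, going from left to right among equal entries. This usual standardization maps the tableaux of Theorem \ref{youngrule} bijectively onto the standard tableaux $T$ of shape $\mu$ with $\Des(T)\subseteq\{\gamma_1,\gamma_1+\gamma_2,\ldots\}$. By \eqref{shift} the last condition says that $\lambda-\lambda(T)\in\Par$. Summing over $\lambda$, we can restate Young's rule as
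\begin{equation}\label{young}
\chi_{\CX}(w;Q)=H(Q)\sum_{T\in\St}\chi^{\mu(T)}(w)\,Q^{\lambda(T)}.
\end{equation}

\section{Graded characters and multimahonian distributions}

We begin in one set of variables. The \emph{descent monomial} of $\sigma\in W$ is $a_\sigma\eqdef X^{\sigma\cdot\lambda(\sigma)}$.

\begin{lem}\label{basis}
The products $m_\nu a_\sigma$, for $\nu\in\Par$ and $\sigma\in W$, form a linear basis of $\CX$. The subspaces $\CX_{\unlhd\lambda}$, $\CX_{\lhd\lambda}$ and $I$ are spanned by the products with $\lambda(\sigma)+\nu\unlhd\lambda$, with $\lambda(\sigma)+\nu\lhd\lambda$, and with $\nu\neq0$, respectively.
\end{lem}

\begin{proof}
Fix real numbers $1>\varepsilon_1>\cdots>\varepsilon_n>0$, and call $\|u+\varepsilon\|^2=\sum_j(u_j+\varepsilon_j)^2$ the \emph{height} of $X^u$. Let $u$ correspond to $(\sigma,\nu)$ as in Lemma \ref{sort}, and put $\alpha=\sigma\cdot\lambda(\sigma)$. Then
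$$
m_\nu a_\sigma=\sum_{v^+=\nu}X^{\alpha+v},
$$
and the term with $v=\sigma\cdot\nu$ is $X^u$. Any $r$ coordinates of $\alpha+v$ add up to at most the sum of the first $r$ coordinates of $\alpha^++v^+=u^+$. Hence every term lies in $\CX_{\unlhd u^+}$.

Put $y=\alpha+\varepsilon$. Since $\sigma$ is the sorting permutation of $\alpha$, we have $y_{\sigma(1)}>\cdots>y_{\sigma(n)}$. The height of $X^{\alpha+v}$ is
$$
\|y\|^2+\|\nu\|^2+2\sum_j y_jv_j .
$$
If $v_{\sigma(j)}<v_{\sigma(j+1)}$ for some $j$, exchanging these two coordinates of $v$ strictly increases the last sum. So the maximum is attained only at $v=\sigma\cdot\nu$ (this is the rearrangement inequality), and
$$
m_\nu a_\sigma=X^u+\textrm{monomials of $\CX_{\unlhd u^+}$ of smaller height}.
$$
When monomials are listed by height, the products with $u^+\unlhd\lambda$ are therefore obtained from the monomial basis of $\CX_{\unlhd\lambda}$ by a unitriangular matrix. The same holds with $\lhd$ in place of $\unlhd$. Taking $\lambda=(d,0,\ldots,0)$ for all $d\geq0$ gives the first assertion. Thus $\CX=\bigoplus_\sigma\CX^Wa_\sigma$, and $I$ consists of the sums $\sum_\sigma g_\sigma a_\sigma$ in which every $g_\sigma\in\CX^W$ has zero constant term.
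\end{proof}

\begin{prop}\label{char}
For all $w\in W$ we have $\chi_{\CX}(w;Q)=H(Q)\,\chi_R(w;Q)$.
\end{prop}

\begin{proof}
By Lemma \ref{basis} there is a unique expansion $wa_\sigma=\sum_\tau c_{\tau\sigma}a_\tau$ with $c_{\tau\sigma}\in\CX^W$. Since $wa_\sigma$ and $a_\sigma$ are homogeneous of the same degree, $c_{\sigma\sigma}$ is a scalar. As $w(m_\nu a_\sigma)=m_\nu\,wa_\sigma$, the diagonal entry of $w$ at the basis element $m_\nu a_\sigma$ is $c_{\sigma\sigma}$ for every $\nu$.

The same lemma shows that $\CX_\lambda\cong\CX_{\unlhd\lambda}/\CX_{\lhd\lambda}$ has as a basis the classes of the $m_\nu a_\sigma$ with $\lambda(\sigma)+\nu=\lambda$, and that $R_\lambda$ has as a basis the classes of the $a_\sigma$ with $\lambda(\sigma)=\lambda$. Adding up diagonal entries we get
\[
\chi_{\CX}(w;Q)=\sum_{\sigma,\nu}c_{\sigma\sigma}Q^{\lambda(\sigma)+\nu}=H(Q)\sum_\sigma c_{\sigma\sigma}Q^{\lambda(\sigma)}=H(Q)\,\chi_R(w;Q).\qedhere
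\]
\end{proof}

These bases also give the grading of $R$ by partitions used in \cite{ABR,Ca}. By Maschke's theorem each $\CX_\lambda$ has a submodule that maps isomorphically onto $R_\lambda$. The images of these submodules span $R$, by induction along the dominance order. Their sum is direct because $\sum_\lambda\dim R_\lambda=n!=\dim R$. Hence $R\cong\bigoplus_\lambda R_\lambda$ as $W$-modules.

We now pass to $k$ sets of $n$ variables. The group $W^k$ and its diagonal subgroup $\Delta W$ act on $A\eqdef\mathbb C[X_1,\ldots,X_k]=\CX^{\otimes k}$. Let $J$ be the ideal of $A^{\Delta W}$ generated by the $W^k$-invariants without constant term, so that $A/JA=R^{\otimes k}$. Averaging over $\Delta W$ maps $JA$ onto $J$ and provides an invariant representative for each invariant class. Therefore
$$
A^{\Delta W}/J\cong(R^{\otimes k})^{\Delta W}.
$$
The components of \emph{multipartition degree} $(\lk)$ of $A$ and of $R^{\otimes k}$ are $\bigotimes_i\CX_{\lambda^{(i)}}$ and $\bigotimes_iR_{\lambda^{(i)}}$. The spaces $A^{W^k}$, $A^{\Delta W}$ and $A^{\Delta W}/J$ inherit this grading. For any of them we write
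$$
\Hilb(V)\eqdef\sum_{\lk\in\Par}\dim V_{\lk}\;Q_1^{\lambda^{(1)}}\cdots Q_k^{\lambda^{(k)}},
$$
where $Q_i=(q_{i,1},\ldots,q_{i,n})$. The monomials of a given multipartition degree form a single $W^k$-orbit, so
\begin{equation}\label{tensor}
\Hilb(A^{W^k})=H(Q_1)\cdots H(Q_k).
\end{equation}
To count the $\Delta W$-orbits we use the set $W^{(k)}\eqdef\{(\sk)\in W^k:\sigma_1\cdots\sigma_k=1\}$.

\begin{prop}\label{orbits}
We have
$$
\Hilb(A^{\Delta W})=H(Q_1)\cdots H(Q_k)\sum_{(\sk)\in W^{(k)}}Q_1^{\lambda(\sigma_1)}\cdots Q_k^{\lambda(\sigma_k)}.
$$
\end{prop}

\begin{proof}
View the monomial $X_1^{u^{(1)}}\cdots X_k^{u^{(k)}}$ as the matrix with rows $u^{(1)},\ldots,u^{(k)}$. The group $\Delta W$ permutes the columns, and the orbit sums form a basis of $A^{\Delta W}$.

Sort the columns in $k$ passes: pass $i$ arranges them by decreasing entry in row $i$, keeping ties in their current order. Let $\sigma_i$ be the sorting permutation of row $i$ as it stands just before pass $i$. After this pass the original columns appear in the order listed by $\sigma_1\cdots\sigma_i$. Lemma \ref{sort}, applied to one row after another, shows that the equations
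$$
(\sigma_1\cdots\sigma_{i-1})^{-1}\cdot u^{(i)}=\sigma_i\cdot(\lambda(\sigma_i)+\nu^{(i)}),\qquad i=1,\ldots,k,
$$
define a bijection between all matrices and all sequences $(\sigma_i,\nu^{(i)})_{i=1}^k$ in $(W\times\Par)^k$. The multipartition degree of the matrix is $(\lambda(\sigma_i)+\nu^{(i)})_{i=1}^k$.

Since ties are never disturbed, the columns end up ordered by row $k$, then by row $k-1$, and so on, with equal columns in their original order. Hence $\sigma_1\cdots\sigma_k=1$ if and only if the columns, each read from bottom to top, were in weakly decreasing lexicographic order from the start. Every orbit contains exactly one such matrix. So the orbits correspond to the elements of $W^{(k)}\times\Par^k$, and the formula follows by summing over this set.
\end{proof}

\begin{exa}
Take the matrix with rows $(1,2,0)$, $(0,1,1)$ and $(1,0,0)$. Its columns, read upwards, are $101>012>010$. The three passes have sorting permutations $213$, $132$ and $312$, and leave the columns in the orders $213$, $231$ and $123$. Here $\nu^{(1)}=(1,1,0)$ and $\nu^{(2)}=\nu^{(3)}=0$.
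\end{exa}

We are ready for Caselli's theorem. The common value of its five expressions is the \emph{refined multimahonian distribution}.

\begin{thm}\label{main}
For all $n,k\geq1$ we have
\begin{align*}
\sum_{T_1,\ldots,T_k\in\St}d_{\mu(T_1),\ldots,\mu(T_k)}\prod_{i=1}^kQ_i^{\lambda(T_i)}
&=\sum_{\mk}d_{\mk}\prod_{i=1}^kf^{\mu^{(i)}}(Q_i)\\
&=\Hilb(A^{\Delta W}/J)\\
&=\frac{\Hilb(A^{\Delta W})}{\Hilb(A^{W^k})}\\
&=\sum_{(\sk)\in W^{(k)}}\prod_{i=1}^kQ_i^{\lambda(\sigma_i)}.
\end{align*}
\end{thm}

\begin{proof}
Compare Proposition \ref{char} with \eqref{young} and cancel $H(Q)$. The characters $\chi^\mu$ are linearly independent, so $f^\mu(Q)=\sum_{\mu(T)=\mu}Q^{\lambda(T)}$. This gives the first equality.

Characters multiply under tensor products, and the dimension of a space of invariants is the average of the character. Applying this in each multipartition degree, we obtain
$$
\Hilb(A^{\Delta W}/J)=\frac1{n!}\sum_{w\in W}\prod_{i=1}^k\chi_R(w;Q_i),
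\qquad
\Hilb(A^{\Delta W})=\frac1{n!}\sum_{w\in W}\prod_{i=1}^k\chi_{\CX}(w;Q_i).
$$
Expanding the first average by \eqref{defs} gives the second equality. By Proposition \ref{char} the second average is $H(Q_1)\cdots H(Q_k)$ times the first, which by \eqref{tensor} is the third equality. The fourth is Proposition \ref{orbits} divided by \eqref{tensor}.
\end{proof}

The proof of the third equality uses nothing special about the diagonal subgroup. Averaging over the elements $(w_1,\ldots,w_k)$ of any subgroup $G$ of $W^k$ gives in the same way $\Hilb((R^{\otimes k})^G)=\Hilb(A^G)/\Hilb(A^{W^k})$.

\section{A combinatorial application}

We close by deducing, as in \cite[Corollary 3.8]{Ca}, the existence of a multivariate Robinson-Schensted correspondence.

\begin{cor}\label{rs}
There is a map $\mathcal T:W^{(k)}\to\St^k$ such that
\begin{enumerate}
\item each $(T_1,\ldots,T_k)\in\St^k$ has exactly $d_{\mu(T_1),\ldots,\mu(T_k)}$ preimages;
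\item each preimage $(\sk)$ of $(T_1,\ldots,T_k)$ satisfies $\Des(\sigma_i)=\Des(T_i)$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $D_1,\ldots,D_k\subseteq\{1,\ldots,n-1\}$. Comparing coefficients at the two ends of Theorem \ref{main} gives
$$
|\{(\sk)\in W^{(k)}:\Des(\sigma_i)=D_i\textrm{ for all }i\}|
=\sum_{\substack{T_1,\ldots,T_k\in\St:\\ \Des(T_i)=D_i}}d_{\mu(T_1),\ldots,\mu(T_k)}.
$$
Each summand is the dimension of a space of invariants, hence a nonnegative integer. Split the set on the left into blocks of these sizes, one for each $(T_1,\ldots,T_k)$ on the right, and send each block to its $k$-tuple of tableaux.
\end{proof}

As in \cite{Ca}, this proves existence only. The problem posed there of describing $\mathcal T$ explicitly is not addressed by our argument.

\end{document}
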